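\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pro}{\par\vspace{1ex}\noindent{\bf Proof:}\hspace{0.5em}}{\hfill\qed\par\vspace{1ex}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\partial}
\newcommand{\bu}{\bm{u}}
\newcommand{\be}{\bm{e}}
\newcommand{\A}{\mathfrak{A}}

\title{\textbf{A short proof of the KP-equation for Abelian functions associated with an $(n,s)$-curve}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\subsubsection*{Abstract}
We give a short proof of the theorem of England and Eilbeck that the Kleinian function $\wp_{gg}$ of an $(n,s)$-curve with $n\geq4$ solves the KP-equation. Riemann's vanishing theorem shows that a logarithmic derivative of $\sigma$, restricted to a translate of the curve through a point of the theta divisor, has just one pole. One Laurent coefficient at that pole gives the equation. The proof uses no prime form, addition formula, Baker--Akhiezer function or basis of Abelian functions. It also finds the constants in the equation, and the normalisation of the differentials that is required when the curve is not cyclic.

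\section{Introduction}

The differential equation of the Weierstrass $\wp$-function has a familiar short proof, which will serve as our guide. With $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$ we have
\begin{align}
\zeta(u)&=\frac1u+O(u^3), \label{ell1}\\
\wp''(u)-6\wp(u)^2&=\mbox{constant}. \label{ell2}
\end{align}
Since (\ref{ell1}) has no term in $u$, the poles on the left of (\ref{ell2}) cancel, and Liouville's theorem does the rest. We will show that the same two steps give the KP-equation in higher genus.

Klein's extension of the Weierstrass theory is set out in Baker's book \cite{Baker}, and was carried over to the $(n,s)$-curves by Buchstaber, Enolskii and Leykin \cite{BEL}. England and Eilbeck \cite{EE} studied the cyclic $(4,5)$-curve in detail. Their principal general result, \cite[Theorem 8.1]{EE}, concerns any $(n,s)$-curve of genus $g$ with $n\geq4$. It says that $W=\wp_{gg}$, as a function of $x=u_g$, $y=u_{g-1}$ and $t=u_{g-2}$, satisfies
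\begin{equation}\label{KP}
\big(W_{xxx}-12WW_x-bW_t\big)_x-aW_{yy}=0
\end{equation}
for some constants $a,b$. This is the theorem we prove. (We do not revisit their tables of formulae for the $(4,5)$-curve.) The argument in \cite{EE} depends on knowing all Abelian functions of weight $-4$ with double poles. For the cyclic $(4,5)$-curve this knowledge comes from a computer expansion of $\sigma$, and for other curves it is asserted.

Several complete routes to the KP-equation are known. Krichever \cite{Kr} constructs the Baker--Akhiezer function, derives two linear equations for it, and computes their compatibility condition. Mumford \cite[Ch.~IIIb]{Mu2} degenerates Fay's trisecant identity three times. The passage from $\theta$ to $\sigma$ is made, for the whole hierarchy, in \cite{Ntau} and \cite{EEG}. The shortest route we know is to expand a formula for $\sigma(\bu+\A(P))\sigma(\bu-\A(P))$, where $\A$ is the Abel map; see \cite[Corollary 2.12]{Fay}, \cite{BuL}, and \cite[\S4]{BeL} for a worked case. In the $\sigma$-function setting this has four stages. One finds a relation between the $\wp_{gj}$ and the points of the curve, constructs the prime form or a substitute, proves the product formula, and expands it to fourth order.

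In this paper we observe that the first stage is enough, and prove it in a few lines. It yields the analogue of (\ref{ell1}) along the theta divisor, after which the elliptic argument applies. The ingredients are classical. Lemma \ref{Lzeta} is a limiting case of Klein's formula for the fundamental differential, and Lemma \ref{Ldiv} is equivalent to the expression for the Bergman projective connection in \cite[Ch.~II]{Fay}, which is associated with Wirtinger. The idea of testing the KP-equation on the theta divisor is familiar from the work of Arbarello and De Concini on the Schottky problem \cite{AD} (see also \cite{ACP}). What we offer is the combination of these into a direct proof. Beyond elementary function theory it quotes only Riemann's vanishing theorem and the uniqueness of the theta function.

Sections \ref{Scurve} and \ref{Ssigma} fix the notation for the curve and its $\sigma$-function, and state the two quoted results. Section \ref{Sdiv} contains the two lemmas, from which the theorem is deduced in Section \ref{SKP}. Section \ref{Snorm} is not part of the proof. It shows that the normalisation we use for non-cyclic curves cannot be omitted.

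\section{The curves and their differentials}\label{Scurve}

Let $s>n\geq4$ be coprime, and let $E$ be the nonsingular curve
\[
f(X,Y)=Y^n-X^s-\sum_{ni+sj<ns}\mu_{ns-ni-sj}X^iY^j=0,
\]
completed by its one point $\infty$. It has genus $g=\frac12(n-1)(s-1)$, and is \emph{cyclic} if the sum contains only terms with $j=0$. The Sato weights of $X,Y,\mu_k$ are $-n,-s,-k$. There is a local parameter $\rho$ at $\infty$ with $X=\rho^{-n}$ and $Y=\rho^{-s}(1+O(\rho))$.

The \emph{standard basis} of holomorphic differentials consists of the $X^iY^jdX/f_Y$ with $ni+sj\leq2g-2$. It is ordered so that
\begin{equation}\label{lead}
du_k=-\rho^{w_k-1}\big(1+O(\rho)\big)d\rho,\qquad k=1,\dots,g,
\end{equation}
where $w_1>\dots>w_g$ are the Weierstrass gaps at $\infty$. We allow any basis satisfying (\ref{lead}). Write $\A(P)=\int_\infty^P\bm{du}$ for the Abel map, extended additively to divisors, and $J=\C^g/\Lambda$ for the Jacobian.

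We take $\xi=-\int_\infty^Pdu_g$ as our local parameter at $\infty$. Since $n\geq4$, the three smallest gaps are $1,2,3$. Hence the coordinates $x=u_g$, $y=u_{g-1}$, $t=u_{g-2}$ of the point $-\A(P)$ are
\begin{equation}\label{jet}
x=\xi,\qquad y=\tfrac12\xi^2+\tfrac13p\,\xi^3+O(\xi^4),\qquad t=\tfrac13\xi^3+O(\xi^4)
\end{equation}
for some constant $p$. Its other coordinates are $O(\xi^4)$.

\begin{definition}
A \emph{fundamental differential} is a symmetric bidifferential $\Omega(P,Q)$ on $E\times E$ whose only singularity is a double pole on the diagonal, with leading coefficient $1$. We define the constant $q$ by its expansion at $(\infty,\infty)$,
\begin{equation}\label{Om}
\Omega=\Big(\frac1{(\xi-\xi')^2}+q+\mbox{terms of positive degree in }\xi,\xi'\Big)d\xi\,d\xi'.
\end{equation}
\end{definition}

We allow any such $\Omega$. The \emph{standard} ones are those of Klein's form
\[
\Omega=\frac{F(X,Y,X',Y')\,dX\,dX'}{(X-X')^2f_Y(X,Y)f_Y(X',Y')},
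\]
where $F$ is a polynomial in its arguments and the $\mu_k$, and $\Omega$ is homogeneous of weight zero (see \cite{Nalg}).

Choose canonical cycles $\alpha_k,\beta_k$ avoiding $\infty$, and define period matrices by
\begin{equation}\label{per}
\omega'_{jk}=\oint_{\alpha_k}du_j,\qquad \omega''_{jk}=\oint_{\beta_k}du_j,\qquad
\oint_{Q\in\alpha_k}\Omega(P,Q)=\sum_j\eta'_{jk}\,du_j(P).
\end{equation}
When $\Omega$ is written as $\sum_j du_j(P)dr_j(Q)$ plus a form exact in $Q$, this gives the usual $\eta'_{jk}=\oint_{\alpha_k}dr_j$. The symmetry of $\Omega$ makes $(\omega')^T\eta'$ symmetric, and so $\eta'(\omega')^{-1}$ is symmetric too.

We need only one differential of the second kind. Let $dr(Q)$ be the value of $\Omega(P,Q)/du_g(P)$ at $P=\infty$. It is holomorphic away from $\infty$, and (\ref{lead}), (\ref{Om}) and (\ref{per}) give
\begin{equation}\label{dr}
dr=-\big(\xi^{-2}+q+O(\xi)\big)d\xi,\qquad \oint_{\alpha_k}dr=\eta'_{gk}.
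\end{equation}

\section{The $\bm\sigma$-function and its zeros}\label{Ssigma}

\begin{definition}\label{Dsig}
Let $\delta$ be the characteristic of the Riemann constant for the base point $\infty$, and let $c\neq0$ be a constant. The \emph{$\sigma$-function} and the \emph{Kleinian $\wp$-functions} of $E$ are
\begin{align*}
\sigma(\bu)&=c\exp\big(-\tfrac12\bu^T\eta'(\omega')^{-1}\bu\big)\,
\theta[\delta]\big((\omega')^{-1}\bu\;\big|\;(\omega')^{-1}\omega''\big),\\
\wp_{i_1\dots i_m}(\bu)&=-\frac{\D^m\log\sigma(\bu)}{\D u_{i_1}\cdots\D u_{i_m}},\qquad m\geq2.
\end{align*}
\end{definition}

The $\wp$-functions are Abelian, that is, meromorphic and periodic under $\Lambda$. We use $x,y,t$ as subscripts for the derivatives in $u_g,u_{g-1},u_{g-2}$, so that $W=\wp_{xx}$, and we put $\zeta=\sigma_x/\sigma$. An integer shift of its argument multiplies $\theta[\delta]$ by a constant. Hence, if $\bm\omega'_k$ is the $k$th column of $\omega'$,
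\begin{equation}\label{zper}
\zeta(\bu-\bm\omega'_k)=\zeta(\bu)+\eta'_{gk}.
\end{equation}

Let $\Theta$ be the zero set of $\sigma$. Recall that an effective divisor is \emph{non-special} if no nonzero holomorphic differential vanishes on it. We quote two textbook results.
\begin{itemize}
\item[(R)] \emph{Riemann's vanishing theorem} \cite[\S VI.3]{FK}. Modulo $\Lambda$, the set $\Theta$ consists of the points $\A(P_1+\dots+P_{g-1})$. If $D$ is a non-special effective divisor of degree $g$, then the zero divisor of $P\mapsto\sigma(\A(D)-\A(P))$ is exactly $D$.
\item[(U)] \emph{Uniqueness of the theta function} \cite[\S II.1]{Mu1}. An entire function with the same quasi-periodicity factors as $\theta[\delta]$ is a constant multiple of it, as one sees from its Fourier coefficients. In particular, an Abelian function $G$ is constant if $\sigma G$ is entire.
\end{itemize}

Call a point $\be\equiv\A(P_1+\dots+P_{g-1})$ of $\Theta$ \emph{general} if $P_1,\dots,P_{g-1},\infty$ are distinct and their sum is non-special. For distinct points the last condition reads $\det\big(du_j(P_i)\big)_{i,j<g}\neq0$. This determinant is not identically zero, since the $du_j$ are independent, and so the general points are dense in $\Theta$.

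For general $\be$, (R) says that $\sigma(\be-\A(P))$ has simple zeros at $P_1,\dots,P_{g-1},\infty$ and no others. The simple zero at $\infty$ means, by (\ref{jet}), that $\sigma_x(\be)\neq0$. Thus $\sigma$ vanishes to first order along $\Theta$, and it divides every entire function that vanishes on $\Theta$.

\section{Deriving a relation on the theta divisor}\label{Sdiv}

We begin with the analogue of equation (\ref{ell1}).

\begin{lemma}\label{Lzeta}
If $\be\in\Theta$ is general then $d\,\zeta(\be-\A(P))=dr(P)$. In particular,
\begin{equation}\label{zexp}
\zeta(\be-\A(P))=\frac1\xi+c(\be)-q\,\xi+O(\xi^2)
\end{equation}
near $\infty$, where $c(\be)$ does not depend on $P$.
\end{lemma}
\begin{pro}
For every $Q\in E$, the point $\be-\A(P_k)+\A(Q)$ is the image of $g-1$ points of $E$, so $\sigma$ vanishes there. Differentiating in $Q$ at $\infty$ gives $\sigma_x(\be-\A(P_k))=0$. Therefore in the quotient
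\[
\zeta(\be-\A(P))=\frac{\sigma_x(\be-\A(P))}{\sigma(\be-\A(P))}
\]
the simple zeros of the denominator at the $P_k$ all cancel. The only pole left is at $\infty$, with principal part $1/\xi$.

The differential of this quotient is $\sum_j\wp_{gj}(\be-\A(P))\,du_j(P)$, which is single-valued on $E$. By (\ref{dr}) and (\ref{zper}) it has the same principal part and the same $\alpha$-periods as $dr$. The difference is a holomorphic differential whose $\alpha$-periods vanish, and so is zero.
\end{pro}

\begin{lemma}\label{Ldiv}
At every point of $\Theta$,
\begin{equation}\label{div}
4\sigma_x\sigma_{xxx}-3\sigma_{xx}^2+3\sigma_y^2-4\sigma_x\sigma_t-4p\,\sigma_x\sigma_y+12q\,\sigma_x^2=0.
\end{equation}
\end{lemma}
\begin{pro}
By continuity it is enough to consider a general point $\be$. Taylor's formula and (\ref{jet}) give
\begin{align*}
\sigma_x(\be-\A(P))&=\sigma_x+\sigma_{xx}\,\xi+\tfrac12(\sigma_{xxx}+\sigma_{xy})\,\xi^2+O(\xi^3),\\
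\xi^{-1}\sigma(\be-\A(P))&=\sigma_x+\tfrac12(\sigma_{xx}+\sigma_y)\,\xi\\
&\qquad+\big(\tfrac16\sigma_{xxx}+\tfrac12\sigma_{xy}+\tfrac13\sigma_t+\tfrac13p\,\sigma_y\big)\xi^2+O(\xi^3),
\end{align*}
with the derivatives on the right taken at $\be$. By (\ref{zexp}), the coefficient of $\xi^2$ in the quotient of these two series is $-q$. That is,
\[
\frac{\sigma_{xxx}-\sigma_t-p\,\sigma_y}{3\sigma_x}-\frac{(\sigma_{xx}+\sigma_y)(\sigma_{xx}-\sigma_y)}{4\sigma_x^2}=-q.
\]
Multiplying by $12\sigma_x^2$ gives (\ref{div}).
\end{pro}

\section{The KP-equation}\label{SKP}

\begin{theorem}\label{main}
Let $E$ be an $(n,s)$-curve with $s>n\geq4$, and let $W=\wp_{gg}$. Then
\begin{equation}\label{gen}
\big(W_{xxx}-12WW_x-4W_t\big)_x+3W_{yy}=4p\,W_{xy}-12q\,W_{xx}.
\end{equation}
Consequently $W$ satisfies the KP-equation (\ref{KP}), with $a=-3$ and $b=4$,
\begin{enumerate}
\item[(i)] for every $E$ and every $\Omega$, once the basis is normalised by replacing $du_{g-1}$ and $du_g$ with $du_{g-1}-p\,du_{g-2}$ and $du_g+3q\,du_{g-2}$;
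\item[(ii)] for the standard basis and any standard $\Omega$, with no replacement, whenever $\mu_1=\mu_2=0$. This includes all cyclic curves.
\end{enumerate}
\end{theorem}
\begin{pro}
Consider the Abelian function
\[
G=\wp_{xxxx}-6\wp_{xx}^2+3\wp_{yy}-4\wp_{xt}-4p\,\wp_{xy}+12q\,\wp_{xx}.
\]
Differentiating $\log\sigma$ gives
\[
\sigma^2\wp_{ij}=\sigma_i\sigma_j-\sigma\sigma_{ij},\qquad
\sigma^2\big(\wp_{xxxx}-6\wp_{xx}^2\big)=4\sigma_x\sigma_{xxx}-3\sigma_{xx}^2-\sigma\sigma_{xxxx}.
\]
So $\sigma^2G$ is entire, and on $\Theta$ it equals the left side of (\ref{div}), which is zero. Hence $\sigma G$ is entire, and $G$ is constant by (U). The equation $G_{xx}=0$ is (\ref{gen}).

(i) The new basis has the same leading terms (\ref{lead}), and gives the coordinates $\tilde x=x+3qt$, $\tilde y=y-pt$, $\tilde t=t$. A change of basis alters neither $(\omega')^{-1}\bu$ nor $\bu^T\eta'$, so $\sigma$ is the same function written in the new coordinates. We have $\D_{\tilde x}=\D_x$, $\D_{\tilde y}=\D_y$ and $\D_{\tilde t}=\D_t+p\,\D_y-3q\,\D_x$. Thus $W$ is unchanged, and (\ref{gen}) becomes (\ref{KP}).

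(ii) We show that $p=q=0$. By homogeneity, replacing $\rho,\rho'$ by $h\rho,h\rho'$ has the same effect on $\Omega$ as replacing each $\mu_k$ by $h^k\mu_k$. The same is true of $du_j$, up to the factor $h^{w_j}$. If $\mu_1=\mu_2=0$, then no terms in $h$ or $h^2$ arise from the $\mu_k$. Hence the error in (\ref{lead}) is $O(\rho^3)$, which gives $\xi=\rho+O(\rho^4)$ and $p=0$. Likewise the expansion of $\Omega$ in $\rho,\rho'$ has no constant term. Passing to $\xi,\xi'$ does not create one, because $\xi=\rho+O(\rho^4)$, and so $q=0$. Finally, a cyclic curve involves only those $\mu_k$ with $k$ divisible by $n$.
\end{pro}

\begin{remark}
For the cyclic $(4,5)$-curve the proof shows that $\wp_{6666}-6\wp_{66}^2+3\wp_{55}-4\wp_{46}$ is constant. This agrees with the relation of weight $-4$ computed in \cite{EE}. The value of the constant plays no part in the KP-equation.
\end{remark}

\section{The normalisation for non-cyclic curves}\label{Snorm}

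The statement in \cite{EE} does not spell out the differentials for a general curve, and its proof lists only the constants of the cyclic curves. We finish by showing that Theorem \ref{main} covers every choice of differentials for which the statement is true.

\begin{proposition}
If $W$ satisfies (\ref{KP}) identically on $\C^g$, then $p=q=0$, $a=-3$ and $b=4$.
\end{proposition}
\begin{pro}
Subtract (\ref{KP}) from (\ref{gen}), multiply by $\sigma^4$, and restrict to $\Theta$, where $\sigma^4\wp_{ijkl}=6\sigma_i\sigma_j\sigma_k\sigma_l$. After cancelling $6\sigma_x^2$ we find
\[
(b-4)\sigma_x\sigma_t+(a+3)\sigma_y^2-4p\,\sigma_x\sigma_y+12q\,\sigma_x^2=0\qquad\mbox{on }\Theta.
\]
The Gauss map $\be\mapsto[\sigma_1(\be):\dots:\sigma_g(\be)]$ of the theta divisor of a Jacobian has dense image in $\mathbb{P}^{g-1}$ (see \cite[\S4.4]{BiL}). Hence all four coefficients vanish.
\end{pro}

For example, take $Y^4=X^5+\mu_1XY^3+1$ with $\mu_1$ small and nonzero, and use the standard basis. In terms of the local parameter $\tau=X/Y$ we have
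\[
du_6=-\big(1+\mu_1\tau+O(\tau^2)\big)d\tau,\qquad du_5=\tau\,du_6 .
\]
Then $\tau=\xi-\frac12\mu_1\xi^2+O(\xi^3)$, so $p=-\frac12\mu_1\neq0$. For this curve (\ref{KP}) fails in the standard basis whatever $a$ and $b$ may be, and holds in the basis of Theorem \ref{main}(i).

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{ACP} E.~Arbarello, G.~Codogni and G.~Pareschi. Characterizing Jacobians via the KP equation and via flexes and degenerate trisecants to the Kummer variety: an algebro-geometric approach. arXiv:2009.14324.

\bibitem{AD} E.~Arbarello and C.~De Concini. Another proof of a conjecture of S.~P.~Novikov on periods of abelian integrals on Riemann surfaces. \emph{Duke Math. J.}, 54:163--178, 1987.

\bibitem{Baker} H.~F.~Baker. \emph{Abel's Theorem and the Allied Theory, Including the Theory of the Theta Functions}. Cambridge University Press, 1897.

\bibitem{BeL} J.~Bernatska and D.~Leykin. On regularization of second kind integrals. \emph{SIGMA}, 14:074, 2018. arXiv:1709.10167.

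\bibitem{BiL} C.~Birkenhake and H.~Lange. \emph{Complex Abelian Varieties}. Springer, second edition, 2004.

\bibitem{BEL} V.~M.~Buchstaber, V.~Z.~Enolskii and D.~V.~Leykin. Rational analogs of Abelian functions. \emph{Funct. Anal. Appl.}, 33:83--94, 1999.

\bibitem{BuL} V.~M.~Buchstaber and D.~V.~Leykin. Addition laws on Jacobian varieties of plane algebraic curves. \emph{Proc. Steklov Inst. Math.}, 251:49--120, 2005.

\bibitem{EEG} J.~C.~Eilbeck, V.~Z.~Enolski and J.~Gibbons. Sigma, tau and Abelian functions of algebraic curves. \emph{J. Phys. A}, 43:455216, 2010. arXiv:1006.5219.

\bibitem{EE} M.~England and J.~C.~Eilbeck. Abelian functions associated with a cyclic tetragonal curve of genus six. \emph{J. Phys. A}, 42:095210, 2009. arXiv:0806.2377.

\bibitem{FK} H.~M.~Farkas and I.~Kra. \emph{Riemann Surfaces}. Springer, second edition, 1992.

\bibitem{Fay} J.~D.~Fay. \emph{Theta Functions on Riemann Surfaces}. Lecture Notes in Mathematics 352. Springer, 1973.

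\bibitem{Kr} I.~M.~Krichever. Methods of algebraic geometry in the theory of non-linear equations. \emph{Russian Math. Surveys}, 32(6):185--213, 1977.

\bibitem{Mu1} D.~Mumford. \emph{Tata Lectures on Theta I}. Birkh\"auser, 1983.

\bibitem{Mu2} D.~Mumford. \emph{Tata Lectures on Theta II}. Birkh\"auser, 1984.

\bibitem{Nalg} A.~Nakayashiki. On algebraic expressions of sigma functions for $(n,s)$ curves. \emph{Asian J. Math.}, 14:175--212, 2010. arXiv:0803.2083.

\bibitem{Ntau} A.~Nakayashiki. Sigma function as a tau function. \emph{Int. Math. Res. Not.}, 2010(3):373--394. arXiv:0904.0846.

\end{thebibliography}
\end{footnotesize}

\end{document}
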